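# The sharp integrability condition for the stratification of stationary F-harmonic maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how large the error term $pF_p-F$ of a functional $\int F(x,u,|\nabla u|^2)$ may be if the singular strata of its stationary points are to be rectifiable and to satisfy Minkowski bounds. It suffices that the error term lie below a concave function $\psi$ with $\int_1^\infty\psi(t)t^{-2}dt<\infty$. This removes the convexity assumption from a theorem of Sinaei and weakens her integrability assumption by a logarithm. The condition is optimal. For every concave $\psi$ with divergent integral the conclusions fail for a convex integrand, and they also fail for minimizers of a uniformly elliptic integrand. For minimizers into simply connected targets, convex integrands $F(|\nabla u|^2)$ need no integrability assumption.

## 1. Introduction

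Let $N\subset\mathbb R^q$ be a smooth closed manifold, and let $B_r$ be the ball of radius $r$ about $0$ in $\mathbb R^n$, $n\ge2$. We consider
$$E(u)=\int_{B_3}F(x,u,|\nabla u|^2)\,dx,\qquad u\in H^1(B_3,N),$$
under the following standing hypothesis.

**Assumption 1.** The function $F(x,z,p)$ is $C^1$, $F(x,z,0)=0$, and for some $L\ge1$
$$L^{-1}\le F_p\le L,\qquad |F_x|+|F_z|\le Lp .$$

Variations in the target and in the domain give the equations
$$\int 2F_p\langle\nabla u,\nabla\zeta\rangle+\langle F_z,\zeta\rangle=0,\tag{1.1}$$
$$\int S:\nabla X+F_x\cdot X=0,\qquad S_{ij}=F\delta_{ij}-2F_p\langle\partial_iu,\partial_ju\rangle .\tag{1.2}$$
Here $\zeta\in H^1\cap L^\infty$ is tangent to $N$ along $u$, $X$ is a smooth vector field, and both have compact support. A solution of both equations is a *stationary F-harmonic map*. A *minimizer* minimizes $E$ under compactly supported changes, and is stationary. The singular set $\mathcal S(u)$ consists of the points near which $u$ is not Hölder continuous. The strata $\mathcal S^k$, $\mathcal S^k_\epsilon$, $\mathcal S^k_{\epsilon,r}$ are recalled in Subsection 3.1.

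For $F=p$, the bound $\dim\mathcal S^k\le k$ goes back to Schoen and Uhlenbeck [SU1], and to Lin [Lin] in the stationary case. Cheeger and Naber [CN] introduced the quantitative strata. Naber and Valtorta [NV1, NV2] proved their rectifiability and the sharp Minkowski bounds. Jiang, Li and Yu [JLY] recently constructed stationary harmonic maps whose full singular set has dimension $n-2$.

For other integrands, scale invariance is broken by the *error term*
$$\mathfrak e=pF_p-F .$$
Luckhaus [Lu] treated minimizers of asymptotically homogeneous energies. Canevari and Orlandi [CO] used almost monotonicity for subquadratic energies with bounded error term. Sinaei [Sin, Theorems 1.2 and 1.3] extended the results of Naber and Valtorta to $E$. Her hypotheses amount to Assumption 1, the convexity condition
$$0\le pF_{pp}\le L,\tag{1.3}$$
and the integrability conditions
$$\int_1^\infty\sup_{x,z}F_{pp}\,\log p\,dp<\infty,\qquad \int_1^\infty\sup_{x,z}\mathfrak e\,\frac{dp}{p^2}<\infty.\tag{1.4}$$

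We find the exact condition that can replace (1.3) and (1.4). A *gauge* is a concave function $\psi:[0,\infty)\to[0,\infty)$. Every gauge is nondecreasing, and $\psi(t)/t$ is nonincreasing. Put
$$I(\psi)=\int_1^\infty\psi(t)\,\frac{dt}{t^2}.$$

**Theorem 1.1.** *Suppose $\mathfrak e(x,z,p)\le\psi(p)$ for a gauge with $I(\psi)<\infty$. Let $u$ satisfy (1.2) and $\int_{B_3}|\nabla u|^2\le\Lambda$. For $0\le k<n$ and $\epsilon>0$ there is $C=C(n,N,L,I(\psi),\Lambda,\epsilon)$ such that*
$$\operatorname{vol}\big(B_r(\mathcal S^k_{\epsilon,r})\cap B_1\big)\le Cr^{n-k}\qquad(0<r\le1).\tag{1.5}$$
*The same bound holds for $\mathcal S^k_\epsilon$. The sets $\mathcal S^k_\epsilon$ and $\mathcal S^k$ are $k$-rectifiable.*

The hypothesis is one-sided and involves no second derivatives. Equation (1.1) is not needed.

The theorem contains [Sin, Theorem 1.2]. Indeed, under (1.3) and (1.4), put $b(t)=\sup_{x,z}F_{pp}(x,z,t)$. Then
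$$\mathfrak e\le\psi(p):=\int_0^\infty\min(t,p)\,b(t)\,dt,\qquad I(\psi)=\int_0^1t\,b\,dt+\int_1^\infty(1+\log t)\,b\,dt<\infty.$$
The theorem also covers every $F$ that is concave in $p$, and convex integrands such as $2p-p/\log(e+p)$, which violates (1.4).

It is natural to ask whether integrability can be dropped altogether, at least under (1.3). It cannot, and no gauge with $I(\psi)=\infty$ is admissible. Write $\mathbb T^m=\mathbb R^m/\mathbb Z^m$.

**Theorem 1.2.** *Let $0\le k\le n-3$, and let $\psi$ be any gauge with $I(\psi)=\infty$. There is a smooth $F$ satisfying Assumption 1, (1.3) and $0\le\mathfrak e\le\psi$, and a stationary F-harmonic map $u:B_3\to\mathbb T^{2(n-k)+1}$, such that*
$$(K\times\mathbb R^k)\cap B_2\subset\mathcal S^k_\epsilon\cap\mathcal S^k$$
*for some $\epsilon>0$ and some Cantor set $K\subset B^{n-k}_{1/2}$. Hence (1.5) fails, and neither stratum has $\sigma$-finite $\mathcal H^k$ measure.*

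The range of $k$ is complete. For $k\ge n-2$, the conclusions of Theorem 1.1 hold for every $H^1$ map by the Poincaré inequality.

For the gauge $t/\log(e+t)$, the dimension bound and the $\epsilon$-regularity theorem also fail.

**Theorem 1.3.** *Each of the following occurs for a stationary F-harmonic map, with a smooth $F$ satisfying Assumption 1, (1.3) and $0\le\mathfrak e\le p/\log(e+p)$.*

*(a) For $n\ge3$ and $N=\mathbb T^4$, the set $\mathcal S^0_\epsilon\cap\mathcal S^0$ contains an $(n-3)$-dimensional disc for some $\epsilon>0$.*

*(b) For $n\ge2$ and $N=\mathbb T^1$, the map is discontinuous along an $(n-2)$-dimensional disc through $0$, although $r^{2-n}\int_{B_r}|\nabla u|^2\to0$. Here $F$ is independent of $x$.*

For minimizers we improve [Sin, Theorem 1.3], and the threshold is again exact.

**Theorem 1.4.** *Let $n\ge3$, and let $u$ be a minimizer with $\int_{B_3}|\nabla u|^2\le\Lambda$. Suppose $\mathfrak e\le\psi$ and $I(\psi)<\infty$, where either*

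*(a) $\psi$ is a gauge, or*

*(b) $\psi\ge0$ is only nondecreasing, and $N$ is simply connected.*

*Then the conclusions of Theorem 1.1 hold, $\mathcal S(u)\cap B_1$ is $(n-3)$-rectifiable, and*
$$\operatorname{vol}\big(B_r(\mathcal S(u))\cap B_1\big)\le C(n,N,L,I(\psi),\Lambda)\,r^3\qquad(0<r\le1).$$

If $F=F(p)$ is convex, then $\psi=\mathfrak e$ is nondecreasing and $I(\psi)=\lim_{t\to\infty}F(t)/t-F(1)\le L$. Thus, for simply connected targets, (b) covers every convex $F(p)$ satisfying Assumption 1.

**Theorem 1.5.** *There is a closed 5-manifold $N$ with the following property. For every $n\ge3$ and every gauge with $I(\psi)=\infty$, there are a smooth $F(z,p)$ and a minimizer $u:B_3\to N$ such that $\mathcal S(u)\cap B_1$ does not have $\sigma$-finite $\mathcal H^{n-3}$ measure. The integrand satisfies Assumption 1 and $|\mathfrak e|\le\psi$, and $\xi\mapsto F(z,|\xi|^2)$ is uniformly convex with bounded Hessian.*

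We leave three points open.

- We do not know whether Theorem 1.1 holds for every convex $F$ depending on $p$ alone.
- The integrand in Theorem 1.5 is not convex in $p$, so that theorem does not settle the case of minimizers under (1.3).
- We prove no $\epsilon$-regularity theorem for non-minimizing maps, and we use none.

Section 2 proves the monotonicity formula, and Section 3 proves Theorems 1.1 and 1.4. Sections 4 and 5 contain the counterexamples. Appendix A contains the covering argument. Its ideas are those of [NV1, NV2], and we give it in a form that uses no equation.

## 2. Monotonicity formula

For $x\in\bar B_2$ set
$$D(x,r)=r^{2-n}\!\int_{B_r(x)}\!|\nabla u|^2,\qquad \theta(x,r)=r^{2-n}\!\int_{B_r(x)}\!F,\qquad W(x,r)=r^{-n}\!\int_{B_{2r}(x)}\!|(y-x)\cdot\nabla u|^2dy .$$
The stratification will use only the following bounds, for some $M$ and all $x\in\bar B_2$:
$$\sup_{0<r\le1/4}D(x,r)\le M,\qquad\int_0^{1/4}W(x,r)\,\frac{dr}r\le M.\tag{2.1}$$

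### 2.1. Monotonicity formula for stationary maps

**Lemma 2.1.** *Let $u$ satisfy (1.2). Suppose there is a nonnegative $g\in L^1(0,1/2)$ with*
$$r^{1-n}\int_{B_r(x)}\mathfrak e\le g(r)\,(1+\theta(x,r))\qquad(x\in\bar B_2,\ r\le1/2).$$
*Put $G(r)=L^2r+2\int_0^rg$. Then, for almost every $r\le 1/2$,*
$$\frac d{dr}\Big(e^{G(r)}(1+\theta(x,r))\Big)\ge\frac2L\,r^{2-n}\int_{\partial B_r(x)}|\partial_\nu u|^2.\tag{2.2}$$
*Moreover, (2.1) holds with $M$ depending only on $n$, $L$, $\|g\|_{L^1}$ and $\int_{B_3}|\nabla u|^2$.*

*Proof.* Testing (1.2) with approximations of $(y-x)1_{B_r(x)}$ gives
$$\partial_r\theta=2r^{2-n}\int_{\partial B_r(x)}F_p|\partial_\nu u|^2-2r^{1-n}\int_{B_r(x)}\mathfrak e+r^{1-n}\int_{B_r(x)}F_x\cdot(y-x).$$
The last term is at least $-L^2\theta$, which gives (2.2). Integrating (2.2) up to $r=1/2$ bounds both $\theta$ and
$$\int_{B_{1/2}(x)}|(y-x)\cdot\nabla u|^2\,|y-x|^{-n}dy.$$
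By Fubini, $2^n$ times this integral dominates the integral in (2.1). ∎

**Proposition 2.2.** *Under the hypotheses of Theorem 1.1, (2.1) holds with $M=M(n,L,I(\psi),\Lambda)$.*

*Proof.* Since $\psi$ is nondecreasing and $\psi(t)/t$ is nonincreasing, $\psi(p)\le\psi(r^{-2})(1+r^2p)$ for all $p\ge0$. So Lemma 2.1 applies with $g(r)=C(n)L\,r\,\psi(r^{-2})$. Finally, $\int_0^1r\psi(r^{-2})\,dr=I(\psi)/2$. ∎

### 2.2. The special case of simply connected targets

We use the extension theorem of Hardt and Lin [HL, Theorem 6.2 and its proof]. It says that if $N$ is simply connected, $B$ is a ball, and $v\in H^1(B,\mathbb R^q)$ has trace in $N$, then some $\tilde v\in H^1(B,N)$ has the same trace and satisfies $\int_B|\nabla\tilde v|^2\le C(N)\int_B|\nabla v|^2$. The next lemma is the argument of [HKL].

**Lemma 2.3.** *Let $N$ be simply connected and let $u$ be a minimizer. There are $\gamma,C>0$, depending on $n,N,L$, such that*
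$$r^{-n}\int_{B_r(x)}|\nabla u|^{2+2\gamma}\le Cr^{-2-2\gamma}\qquad\text{whenever }B_{2r}(x)\subset B_3.\tag{2.3}$$

*Proof.* Take concentric balls $B_s\subset B_t$ and a constant $c\in\mathbb R^q$. Apply the extension theorem to $v=(1-\eta)u+\eta c$, where $\eta$ is a cutoff equal to 1 on $B_s$ and supported in $B_t$. Minimality gives
$$\int_{B_s}|\nabla u|^2\le C\int_{B_t\setminus B_s}\Big(|\nabla u|^2+\frac{|u-c|^2}{(t-s)^2}\Big).$$
Hole filling yields Caccioppoli's inequality. Since $u$ is bounded, this bounds $D$ in the interior. The Sobolev–Poincaré inequality and Gehring's lemma then give (2.3). ∎

**Proposition 2.4.** *In case (b) of Theorem 1.4, (2.1) holds.*

*Proof.* By (2.3) and Chebyshev's inequality,
$$r^{1-n}\int_{B_r(x)}\mathfrak e\le g(r):=Cr\,\psi(1)+Cr\sum_{i\ge0}\psi(2^{i+1})\min\{1,(2^ir^2)^{-1-\gamma}\}.$$
We have $\int_0^\infty r\min\{1,(2^ir^2)^{-1-\gamma}\}\,dr=C2^{-i}$. Hence $\|g\|_{L^1(0,1/2)}\le CI(\psi)$, and Lemma 2.1 applies. ∎

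## 3. Stratification of the singular set

### 3.1. Quantitative singular set

Write $u_{x,s}(y)=u(x+sy)$. A *tangent map* at $x$ is an $L^2(B_1)$ limit of $u_{x,s_j}$ with $s_j\to0$.

A map $h\in H^1_{\rm loc}(\mathbb R^n,N)$ is *$k$-symmetric* if it is 0-homogeneous and invariant under translations along a $k$-dimensional subspace. The ball $B_s(x)$ is *$(k,\epsilon)$-symmetric* if the mean of $|u_{x,s}-h|^2$ over $B_1$ is at most $\epsilon$ for some such $h$. Define
$$\mathcal S^k_{\epsilon,r}=\{x\in\bar B_2:\ \text{no }B_s(x)\text{ with }r\le s<1\text{ is }(k+1,\epsilon)\text{-symmetric}\},\qquad \mathcal S^k_\epsilon=\bigcap_{r>0}\mathcal S^k_{\epsilon,r},$$
$$\mathcal S^k=\{x\in\bar B_2:\ \text{no tangent map at }x\text{ is }(k+1)\text{-symmetric}\}.$$

Under (2.1) we have $\mathcal S^k\subset\bigcup_j\mathcal S^k_{1/j}$. Indeed, suppose $B_{s_j}(x)$ is $(k+1,1/j)$-symmetric for every $j$. The maps $u_{x,s_j}$ are bounded in $H^1(B_1)$, so a subsequence converges in $L^2$ to a $(k+1)$-symmetric map. If $s_j\to0$ along this subsequence, the limit is a tangent map. Otherwise $u$ itself is $(k+1)$-symmetric near $x$. In both cases $x\notin\mathcal S^k$.

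### 3.2. Proof of Theorem 1.1

By Proposition 2.2, it suffices to derive the conclusions from (2.1). Appendix A provides a constant $\delta_0>0$ and compact sets $\Sigma_r$ with $\mathcal S^k_{\epsilon,r}\subset\Sigma_{r/\delta_0}$ for $r\le\delta_0/4$.

**Minkowski estimates.** By Proposition A.5, $\Sigma_{r/\delta_0}$ is covered by $Cr^{-k}$ balls of radius $r/\delta_0$. This proves (1.5) for $r\le\delta_0/4$, and larger $r$ are trivial. The bound for $\mathcal S^k_\epsilon\subset\mathcal S^k_{\epsilon,r}$ follows.

**Rectifiability.** Let $\Sigma=\bigcap_{r>0}\Sigma_r$, which contains $\mathcal S^k_\epsilon$, and let $\mu=\mathcal H^k|_\Sigma$. Proposition A.5 gives $\mu(B_s(y))\le Cs^k$. By Lemma A.2 and Fubini,
$$\int\!\!\int_0^{1/4}\beta_\mu(x,s)^2\,\frac{ds}s\,d\mu(x)\le C\int\!\!\int_0^{1/4}W(y,s)\,\frac{ds}s\,d\mu(y)\le CM\mu(\Sigma)<\infty .$$
So $\Sigma$ is $k$-rectifiable, by the theorem of Azzam and Tolsa stated in Subsection A.2. The same then holds for $\mathcal S^k_\epsilon$ and $\mathcal S^k$. ∎

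### 3.3. Minimizing maps

Put $O(x,r)=\min_{c\in\mathbb R^q}r^{-n}\int_{B_r(x)}|u-c|^2$. The following lemma uses only Assumption 1.

**Lemma 3.1.** *For every $M$ there is $\epsilon_0(n,N,L,M)>0$ with the following property. If $u$ is a minimizer, $B_r(x)\subset B_3$, $D(x,r)\le M$ and $O(x,r)\le\epsilon_0$, then $x\notin\mathcal S(u)$.*

*Proof.* We use Luckhaus's lemma in the form of [Sim, §2.7, Corollary 1]. There are $\delta_*$ and $C$, depending on $n,N,M$, such that the following holds for $\eta\in(0,1)$. If $D(x,r)\le M$ and $O(x,r)\le\delta_*\eta^{2n}$, then for some $\sigma\in(3r/4,r)$ there is an $N$-valued map, equal to $u$ near $\partial B_\sigma(x)$, whose normalized Dirichlet energy on $B_\sigma(x)$ is at most $\eta D(x,r)+C\eta^{-1}O(x,r)$. By minimality,
$$D(x,r/2)\le2^nL^2\big(\eta D(x,r)+C\eta^{-1}O(x,r)\big).\tag{3.1}$$

Thus $D(x,r/2)$ is as small as we wish when $\epsilon_0$ is small. By Morrey's lemma, it remains to find $\epsilon_1$ and $J$ such that
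$$D(y,s)\le\epsilon_1\quad\Longrightarrow\quad D(y,2^{-J}s)\le D(y,s)/2.$$

Rescale to $y=0$, $s=1$. Write $D_j=D(0,2^{-j})$ and $\phi=F_p(x,u,|\nabla u|^2)$. Equation (1.1) gives
$$\Big|\int\phi\langle\nabla u,\nabla\zeta\rangle\Big|\le CD_0\|\zeta\|_\infty\qquad\text{for }\zeta\in H^1_0\cap L^\infty(B_1,\mathbb R^q).$$
Let $v$ solve $\operatorname{div}(\phi\nabla v)=0$ with $v=u$ on $\partial B_1$. Test with the bounded solution $\zeta\in H^1_0$ of $-\operatorname{div}(\phi\nabla\zeta)=\operatorname{sgn}(u-v)$, taken componentwise. This gives $\|u-v\|_1\le CD_0$.

Also $\|\nabla(u-v)\|_2^2\le CD_0$. Nash's inequality therefore gives $\|u-v\|_2^2\le CD_0^{1+\gamma}$ with $\gamma=2/(n+2)$. De Giorgi's theorem for $v$ now yields, for some $\alpha\in(0,1)$,
$$O(0,2^{-j})\le C\big(2^{-2\alpha j}+2^{nj}D_0^\gamma\big)D_0 .$$
If $\epsilon_1$ is small in terms of $J$, then (3.1) applies at every scale $2^{-j}$, $j<J$, with $M=1$ and $2^nL^2\eta=1/4$. Iterating it gives $D_J\le C(2^{-2\alpha J}+2^{nJ}D_0^\gamma)D_0$. Choose $J$ large and then $\epsilon_1$ small. ∎

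*Proof of Theorem 1.4.* Propositions 2.2 and 2.4 give (2.1), so Subsection 3.2 applies. An $(n-2)$-symmetric map in $H^1_{\rm loc}$ is constant. Hence, if $B_s(x)$ is $(n-2,\epsilon)$-symmetric with $\epsilon$ small, Lemma 3.1 applies on $B_{s/4}(x)$. Therefore $\mathcal S(u)\cap\bar B_2\subset\mathcal S^{n-3}_\epsilon$, and the theorem follows. ∎

## 4. Counterexamples for stationary maps

We prescribe a singular map and then fit an integrand to it, in the tradition of the classical counterexamples for elliptic systems. Three reductions will be used.

1. Dividing $F$ by a constant does not change the equations. So it suffices to obtain $\mathfrak e\le C\psi$.
2. For $\lambda\le1$, the map $u_{x_0,\lambda}$ is stationary for $\lambda^2F(x_0+\lambda x,z,p/\lambda^2)$. This rescaling preserves Assumption 1, (1.3) and the bound $|\mathfrak e|\le\psi$. So any ball may serve as the domain.
3. By Fubini, a stationary map on a ball in $\mathbb R^d$ stays stationary when it and $F$ are extended constantly in $n-d$ further variables.

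We define $F$ for $z\in N$. It extends to $z\in\mathbb R^q$ with the same properties: compose with the nearest point projection, and interpolate with the integrand $p$ away from $N$.

Fix a smooth convex function $H$ with $H=0$ on $[0,1/2]$ and $H(t)=t-1$ for $t\ge3/2$. Then $0\le H'\le1$ and $0\le tH'-H\le1$. Write $\hat y=y/|y|$.

### 4.1. Fitting an integrand to a map

For a smooth map into $\mathbb T^m$, define the *residual*
$$\mathcal E=2\operatorname{div}(F_p\nabla u)-F_z .$$
It vanishes exactly when (1.1) holds, and $\operatorname{div}S=F_x-\mathcal E\cdot\nabla u$.

**Lemma 4.1.** *Let $F^0(z,p)$ be smooth and satisfy Assumption 1, (1.3) and $\mathfrak e\le C\psi$, where $\psi$ is a nonzero gauge. Let $B\subset\mathbb R^d$ be a ball, and let $K\subset B$ be compact with zero 2-capacity. Let $u:\bar B\setminus K\to\mathbb T^m$ be smooth. Suppose $P=|\nabla u|^2$ is positive and integrable, and tends to infinity at $K$. Assume further:*

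*(a) the residual for $F^0$ satisfies $|\mathcal E^0|+|\mathcal E^0\cdot\nabla u|\le CP$;*

*(b) there are finite unions $U_j\supset K$ of disjoint open balls of radius $r_j\to0$ such that $\int_{\partial U_j}(1+r_jP)\to0$, and on each boundary sphere the tensor $S^0$ of $F^0$ is even about the center.*

*Then $u$ is stationary for a smooth $F$ satisfying Assumption 1, (1.3) and $0\le\mathfrak e\le C'\psi$.*

*Proof.* Put $h(x,p)=\frac P2H(2p/P)$. This function is convex in $p$, vanishes for $p\le P/4$, and equals $p-P/2$ for $p\ge3P/4$.

Using a partition of unity, choose a smooth $\tau>0$ on $B\setminus K$ which is locally so small in $C^1$ that
$$\tau+|\nabla\tau|\le1,\quad \tau P\le\min\{1,\psi(P/4)\},\quad\tau|\nabla P|\le P,\quad|\operatorname{div}(\tau\nabla u)|(1+|\nabla u|)\le P.$$
Let $\xi=\frac2P\big(\mathcal E^0+2\operatorname{div}(\tau\nabla u)\big)$. By (a), both $\xi$ and $\xi\cdot\nabla u$ are bounded.

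Let $\{\varphi_i\}_{i\ge1}$ be a locally finite partition of unity on $B\setminus K$ with compact supports. Let $0\le\chi\le1$ be a cutoff supported in the unit ball and equal to 1 near 0. Define
$$g(x,z)=\sum_i\varphi_i(x)\,\delta_i\sin\Big(\frac{\langle\xi(x),z-u(x)\rangle}{\delta_i}\Big)\,\chi\Big(\frac{z-u(x)}{\kappa_i}\Big),$$
where $z-u(x)$ denotes the shortest representative. On the support of $\varphi_i$, first choose $\kappa_i\le1/4$ with $\kappa_i|\nabla\xi|\le1$. Then choose $\delta_i$ with
$$\delta_i\le\tau,\qquad \delta_i|\nabla\varphi_i|\le2^{-i},\qquad \delta_i(1+|\nabla u|)\le\kappa_i.$$
Differentiation gives
$$|g|\le\tau,\qquad|g_x|+|g_z|\le C,\qquad g(x,u(x))=0,\qquad g_z(x,u(x))=\xi(x).$$

Set $F=F^0+(\tau+g)h$, with $F=F^0$ for $x\in K$. Since $P\to\infty$ at $K$, the added term vanishes near every point $(x,z,p)$ with $x\in K$. So $F$ is smooth.

We have $0\le\tau+g\le2\tau$ and $h\le p$. Also $|h_x|\le\frac12|\nabla P|$ and $0\le ph_p-h\le P/2$, and both of these quantities vanish for $p\le P/4$. The choice of $\tau$ therefore gives Assumption 1, (1.3) and $0\le\mathfrak e\le C'\psi$.

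Along $u$ we have $F_p=F^0_p+\tau$ and $F_z=F^0_z+\xi P/2$. Hence $\mathcal E=0$ and $\operatorname{div}S=F_x$ off $K$. Since $K$ has zero capacity, $u\in H^1(B)$ and (1.1) holds across $K$.

For (1.2), integrate by parts outside $U_j$. The tensor $S-S^0$ is bounded, and $S^0\nu$ has integral zero on each boundary sphere. So the boundary term is at most $C\|X\|_{C^1}\int_{\partial U_j}(1+r_jP)$, which tends to zero. ∎

### 4.2. Proof of Theorem 1.2

The construction alternates two operations. The error term slowly raises the amplitude of a point singularity. The singularity then splits into two of smaller amplitude. Divergence of $I(\psi)$ lets this happen infinitely often.

Let $d=n-k\ge3$. The function $\omega(s)=e^{-2s}\psi(e^{2s})$ is nonincreasing and is not integrable at infinity. For $j\ge j_0$, with $j_0$ large, put
$$s_j=20^j,\quad\alpha_j=\min\Big\{\frac1{4s_j},\,\omega(3s_j)\Big\},\quad\lambda_j=14d\,\alpha_j,\quad a_j=1+\sum_{j_0\le i\le j}\lambda_i .$$
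Then $a_j\le2$. Also $\sum\alpha_js_j=\infty$, because $\int_{3s_j}^{3s_{j+1}}\omega\le57s_j\,\omega(3s_j)$. Constants below do not depend on $j$.

**Step 1: the map.** A *cone* with center $x_0$ and amplitude $R$ is a map
$$x\mapsto\big(c+RQ\,\widehat{x-x_0},\ w\big)\in\mathbb T^{2d}\times\mathbb T^1,$$
where $c,w$ are constants and $Q:\mathbb R^d\to\mathbb R^{2d}$ is a linear isometry.

At stage $j$, the map has been defined outside a union $U_j$ of at most $2^j$ balls of radius $e^{-s_j}$, whose doubles are disjoint. Just outside each ball it is a cone with the same center. The values $R\in[1,2)$ and $w$ are the same for all the balls. We start with one ball centered at $0$, with $R=1$ and $w=0$.

In each ball of $U_j$, take the center as origin and put $s=-\log|x|$. A dot denotes $d/ds$.

*Growth.* For $s_j\le s\le2s_j$, let $R$ and $w$ vary according to
$$\dot R=\dot w=\alpha_j\eta(s).$$
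Here $\eta$ is smooth, positive exactly on $(s_j,2s_j)$, and equal to 1 on $[s_j+1,2s_j-1]$, with $0\le\eta\le1$ and $|\dot\eta|\le2$. Both $R$ and $w$ increase by an amount between $\alpha_j(s_j-2)$ and $1/4$. If the new amplitude is less than 2, continue as a cone up to $s=s_{j+1}$.

*Splitting.* Otherwise put $\rho=e^{-3s_j}$ and $b=\rho^2e_1$, and continue as a cone down to $|x|=\rho$. Identify $\mathbb R^{2d}$ isometrically with $\mathbb R^d\times\mathbb R^d$ so that $Qy=(y,y)/\sqrt2$. Let $\chi$ be a cutoff supported in $B_1$ and equal to 1 on $B_{1/2}$. For $|x|\le\rho$ define
$$u=\Big(c+\tfrac R{\sqrt2}(v_+,v_-),\,w\Big),$$
$$v_\pm=\hat x+\chi\Big(\frac x\rho\Big)\big(\widehat{x\mp b}-\hat x\big)+\chi\Big(\frac{x\pm b}{\rho^4}\Big)\big(\mp e_1-\widehat{x\mp b}\big).$$
The terms $\hat x$ cancel for $|x|<\rho/2$. On $B_{\rho^4/2}(\pm b)$ the map is a cone of amplitude $R/\sqrt2\in[1,2)$. We keep the formula outside the two balls $B_{e^{-s_{j+1}}}(\pm b)$, which become part of $U_{j+1}$.

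Since $\sum\alpha_js_j=\infty$, splitting occurs infinitely often. So $K=\bigcap\bar U_j$ is a Cantor set. The map is smooth off $K$, and the formulas give
$$c\operatorname{dist}(x,K)^{-2}\le P\le C\operatorname{dist}(x,K)^{-2},\qquad|\nabla^2u|\le CP.\tag{4.1}$$
Since $\sum2^je^{-(d-2)s_j}<\infty$, the function $P$ is locally integrable and $K$ has zero capacity. For the same reason $\int_{\partial U_j}(1+e^{-s_j}P)\to0$.

**Step 2: the integrand.** In the $j$-th growth shell, $\Delta u$ is orthogonal to the angular derivatives of $u$. Using $\Delta=e^{2s}(\partial_s^2-(d-2)\partial_s+\Delta_{S^{d-1}})$, we find
$$\langle\Delta u,\dot u\rangle=-e^{2s}\alpha_j\eta\,m,\qquad m(s)=(d-1)R+2(d-2)\alpha_j\eta-2\alpha_j\dot\eta\in[1,3d].\tag{4.2}$$
On the arc traced by $w$, define a $C^1$ function $V$ by
$$V(w(s_j))=\alpha_je^{2s_j},\qquad V'(w(s))=2a_jm(s)e^{2s}.$$
Integration gives $e^{-6}\alpha_je^{2s}\le V(w(s))\le7d\,\alpha_je^{2s}$.

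The arc has length at most $1/4$. We may therefore extend $V/\lambda_j$ to the circle and approximate it in $C^1$ by a smooth function $T_j$ on $\mathbb T^1$ such that
$$ce^{2s_j}\le T_j\le Ce^{4s_j},\qquad\lambda_j|T_j'|\le CT_j,\tag{4.3}$$
$$T_j(w(s))\le e^{2s},\qquad|\lambda_jT_j'(w(s))-2a_jm(s)e^{2s}|\le1\quad(s_j\le s\le2s_j).\tag{4.4}$$
With $w$ denoting the last coordinate of $z$, put
$$F^0(z,p)=p+\sum_j\lambda_jT_j(w)\,H\big(p/T_j(w)\big).$$

The $j$-th term vanishes unless $T_j\le2p$. Hence $F^0$ is smooth, $1\le F^0_p\le2$, and (1.3) holds. By (4.3),
$$|F^0_z|\le C\sum_{T_j\le2p}T_j\le Cp,\qquad 0\le\mathfrak e^0\le\sum_{T_j\le2p}\lambda_jT_j .$$
Let $J$ be the largest index in the last sum. Since $T_J\le e^{6s_J}$, we have $\lambda_JT_J\le14d\,\psi(T_J)\le C\psi(p)$. For $j<J$ we have $e^{6s_j}\le p$, so $\lambda_jT_j\le Ce^{-2s_j}\psi(p)$. Thus $\mathfrak e^0\le C\psi$.

**Step 3: the residual.** There are three kinds of region.

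*Cones.* Here $F^0_p$ is radial along $u$, and $u$ has no radial derivative. So $\mathcal E^0=2F^0_p\Delta u-F^0_z$. Both terms are $O(P)$ and orthogonal to every derivative of $u$.

*Growth shells.* Here $2e^{2s}\le P\le Ce^{4s_j}$. By (4.3) and (4.4), near the values $(u,P)$,
$$F^0=a_jp-\sum_{i\le j}\lambda_iT_i(w).$$
Hence $\mathcal E^0=2a_j\Delta u+\sum_{i\le j}\lambda_iT_i'(w)\,e_w=O(P)$, where $e_w$ is the last coordinate vector. By (4.2)–(4.4),
$$|\mathcal E^0\cdot\nabla u|=e^s|\langle\mathcal E^0,\dot u\rangle|\le Ce^s\Big(1+\sum_{i<j}e^{4s_i}\Big)\le CP .$$

*Splitting regions,* that is, $B_\rho\setminus(B_{\rho^4/2}(b)\cup B_{\rho^4/2}(-b))$. Here $w$ is constant and $ce^{6s_j}\le P\le Ce^{24s_j}$. So $F^0_p=a_j$ by (4.3). It follows that $\mathcal E^0=O(P)$ and
$$\mathcal E^0\cdot\nabla u=a_jR^2\sum_\pm\Delta v_\pm\cdot\nabla v_\pm.$$
This vanishes except where a cutoff is nonconstant.

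- For $\rho/2\le|x|\le\rho$, the derivatives of order $l$ of $v_\pm-\hat x$ are $O(\rho^{1-l})$. The expression is therefore $O(\rho^{-2})=O(P)$.
- For $\rho^4/2\le|x\pm b|\le\rho^4$, the derivatives of order $l\ge1$ of $v_\pm$ are $O(\rho^{2-4l})$, while $v_\mp$ contributes nothing. The expression is therefore $O(\rho^{-8})=O(P)$.

This proves (a) of Lemma 4.1. Condition (b) holds because $u$ agrees with a cone to infinite order along each sphere of $\partial U_j$. So $u$ is stationary for an integrand of the required kind. Extend it constantly along $\mathbb R^k$.

**Step 4: the stratum.** Let $x\in K$ and $0<t<1$, and let $\nu\in\mathbb R^d$ be a unit vector. Choose $\sigma\in\{t/2,t/20\}$ outside all the intervals $[\rho^2,3\rho^2]$, where $\rho$ runs over the splitting radii. Put $y=x+\sigma\nu'$, where $\nu'$ is a unit vector orthogonal to $\nu$.

Distances between distinct points of $K$ lie in the intervals $[1.9\rho^2,2.1\rho^2]$. Hence $\operatorname{dist}(y,K)\ge c\sigma$.

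Near $y$, one block of components of $u$ has the form $R\,\widehat{y-x_0}$, up to a rigid motion and a small error in the scaled $C^1$ norm. Here $R\ge1$, and $x_0$ is a center of the construction with $|x-x_0|\le\sigma/10$. In a splitting region this is the block $v_\pm$ belonging to the half that contains $x$. Consequently $|\partial_\nu u(y)|\ge c/t$.

By (4.1) there are $c',c''>0$, independent of $x,t,\nu$, such that
$$|u(y'+c't\nu)-u(y')|\ge c''\qquad\text{for all }y'\in B_{c't}(y).$$
So, on every ball of radius $t<1$ centered on $K\times\mathbb R^k$, the map has mean square distance at least some fixed $\epsilon_1>0$ from all $\nu$-invariant maps.

Every $(k+1)$-dimensional subspace of $\mathbb R^d\times\mathbb R^k$ contains a unit vector $\nu\in\mathbb R^d\times\{0\}$. Hence $(K\times\mathbb R^k)\cap B_2\subset\mathcal S^k_\epsilon\cap\mathcal S^k$ for $\epsilon<\epsilon_1$. Since $K$ is uncountable, the remaining assertions follow. ∎

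### 4.3. Proof of Theorem 1.3

Let $s=-\log|x|$ be large and put $w=\log s$. We use

- in case (a), $d=3$ and $u=(s\hat x,w)\in\mathbb T^4$, so that $P=e^{2s}(2s^2+1+s^{-2})$;
- in case (b), $d=2$ and $u=w\in\mathbb T^1$, so that $P=e^{2s}s^{-2}$.

The second map is Frehse's [Fr]. In both cases $P$ is integrable near 0, $|\Delta u|\le CP$, and
$$-\langle\Delta u,\dot u\rangle=(1+o(1))P/s .$$

Choose a smooth function $a$ on $\mathbb R$ with $a=1$ on $(-\infty,0]$, $a'>0$ on $(0,\infty)$, and $a(w)=2-4e^{-w}$ for $w\ge2$. Choose a smooth $V$ with $V=a-1$ on $(-\infty,3]$ and $V'>0$ on $(0,\infty)$, such that for large $s$
$$\frac d{ds}V(w(s))=-2a\langle\Delta u,\dot u\rangle+\dot a\,\big(P-2e^{2s}|\dot u|^2\big).\tag{4.5}$$
The right side is $(4+o(1))P/s$. Hence $V=(2+o(1))P/s$ and $V'=(4+o(1))P$.

Define
$$\lambda(w)=a(w)-a(w-1),\qquad T(w)=\frac{V(w)-V(w-1)}{\lambda(w)},$$
with $T=1$ for $w\le0$. Both functions are smooth, and $T>0$. For large $s$,
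$$\lambda=\frac{4(e-1)}s,\qquad\frac PT\to2(e-1)>3,\qquad\lambda|T'|\le CT,\qquad T(w+1)\ge T(w)^2 .$$
Set
$$F^0(z,p)=p+\sum_{j\in\mathbb Z}(\lambda T)(w+j)\,H\big(p/T(w+j)\big).$$
This is smooth and 1-periodic in $w$. It satisfies $1\le F_p^0\le2$ and (1.3). Summing over the indices with $w+j>0$ and $T(w+j)\le2p$ gives
$$|F^0_z|\le\sum\big(|\lambda'|p+CT\big)\le Cp,\qquad 0\le\mathfrak e^0\le\sum\lambda T\le Cp/\log(e+p).$$

Near the values $(u,P)$ with $s$ large, the terms with $j\ge1$ vanish and the others are affine in $p$. The sum telescopes to $F^0=a(w)p-V(w)$. Thus
$$\mathcal E^0=2\operatorname{div}(a\nabla u)-(a'P-V')\,e_w=O(P).$$
This vector is orthogonal to the angular derivatives of $u$, and (4.5) says exactly that it is orthogonal to $\dot u$.

Lemma 4.1 now applies with $K=\{0\}$, because $S^0$ is even and $|x|^dP\to0$. In case (b) we have $\mathcal E^0=0$. The last two paragraphs of the proof of that lemma then show that $F=F^0$ already works. Rescale, and extend constantly along $\mathbb R^{n-d}$.

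In case (a), the points $u(e^{-1/4}x)$ and $u(x)$ are at distance at least $1/4$ in the torus. Hence, for a fixed $\epsilon>0$, no ball centered on $\{0\}\times\mathbb R^{n-3}$ is even $(0,\epsilon)$-symmetric.

In case (b), $u$ winds infinitely often as $|x|\to0$, while $r^{2-n}\int_{B_r}|\nabla u|^2\le C/|\log r|$. ∎

## 5. Counterexample for minimizing maps

We now prove Theorem 1.5. The integrand alternates slowly between two metrics on the target. No nonzero homology class is carried by a minimizing cone for both metrics, and this will exclude isolated topological singularities.

It suffices to treat $n=3$. Indeed, since $F$ increases with $p$, slicing shows that the constant extension of a minimizer along $\mathbb R^{n-3}$ is a minimizer.

**Step 1: two metrics.** Let $Y=(S^2\times S^2)\#(S^2\times S^2)$. For a metric $g$ on $Y$, let $\mathcal A(g)\subset H_2(Y;\mathbb Z)$ be the set of classes of smooth maps $\varphi:S^2\to Y$ for which $\varphi(\hat x)$ locally minimizes the Dirichlet energy. Lemma 2.3 bounds the energy of such maps, so $\mathcal A(g)$ is finite.

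By Wall [W, Theorem 2], every automorphism of the intersection form of $Y$ is induced by a diffeomorphism. In a suitable basis the form is $\left(\begin{smallmatrix}0&I\\I&0\end{smallmatrix}\right)$. It is preserved by $A\oplus A^{-1}$, where $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, and this automorphism has no nonzero periodic vector.

Fix a metric $g_0$, and let $g_1$ be its pullback by a high power of the corresponding diffeomorphism. Then
$$\mathcal A(g_0)\cap\mathcal A(g_1)\subset\{0\}.\tag{5.1}$$

**Step 2: the target and the integrand.** Let $g_t$, $t\in\mathbb R$, be a smooth family of metrics, equal to $g_0$ for $t\le1/4$ and to $g_1$ for $t\ge3/4$. Fix $\kappa>0$ with
$$|\partial_tg_t|\le\kappa\min\{t,1-t\}\,g_t\qquad(0\le t\le1).$$
Let $\beta$ be a smooth 1-Lipschitz function on $\mathbb R/10\mathbb Z$ with $\beta(w)=w$ on $[-1,2]$. Set
$$N=Y\times\mathbb R/10\mathbb Z,\qquad g_N=g_{\beta(w)}+dw^2,\qquad a_t(w)=e^{\kappa(\beta(w)-t)^2}\quad(0\le t\le1).$$

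Choose a smooth $\tau:\mathbb R\to[0,1]$ with
$$|\tau'(\sigma)|\le c\min\{1,e^{-\sigma}\psi(e^\sigma)\},\qquad|\tau''|\le c.$$
We require that $\tau$ vanish on $(-\infty,\sigma_0]$, and that it take each of the values 0 and 1 on arbitrarily long intervals tending to $+\infty$. This is possible for any $\sigma_0$, because the bound on $|\tau'|$ is nonincreasing and is not integrable at $+\infty$. Put
$$F(z,p)=a_{\tau(\log p)}(w)\,p .$$
For small $c$, Assumption 1 holds and $|\mathfrak e|\le\psi$. Moreover $F_p+2pF_{pp}$ lies between positive constants. All these bounds are independent of $\sigma_0$.

Replacing $w$ by $\min\{1,\max\{0,\beta(w)\}\}$ defines a 1-Lipschitz retraction of $N$ onto $N'=Y\times[0,1]$, which does not increase any $a_t$. So every Dirichlet problem with smooth data in $N'$ has a minimizer with values in $N'$. Such minimizers satisfy (2.3): in the proof of Lemma 2.3, apply the extension theorem to the $Y$ component, and interpolate $w$ linearly.

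**Step 3: compactness.** Fix $i\in\{0,1\}$. Let $u_j$ be $N'$-valued minimizers for integrands $F_j(z,p)$ with a common $L$, and suppose $F_j=a_i(w)p$ for $1/j\le p\le j$. We claim that a subsequence converges strongly in $H^1_{\rm loc}$ to a locally minimizing harmonic map into $(N,a_ig_N)$.

By (2.3), we may assume that $u_j$ converges weakly to a map $u$. The same estimate gives
$$F_j(u_j,|\nabla u_j|^2)-a_i(u_j)|\nabla u_j|^2\to0\quad\text{in }L^1_{\rm loc}.$$
Let $v$ agree with $u$ outside a compact subset of a ball $B'$. Luckhaus's lemma joins $v$ to $u_j$, for large $j$, across a shell near $\partial B'$ with arbitrarily small Dirichlet energy; see [Sim, §2.9]. Also $\int F_j(v,|\nabla v|^2)\to\int a_i(v)|\nabla v|^2$ by dominated convergence. Minimality therefore gives
$$\limsup_j\int_{B'}a_i(u_j)|\nabla u_j|^2\le\int_{B'}a_i(v)|\nabla v|^2 .$$
Lower semicontinuity shows that $u$ is minimizing. The choice $v=u$ gives strong convergence. This proves the claim.

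**Step 4: a topological singularity exists.** Let $\xi$ be a vector of closed 2-forms representing a basis of $H^2(Y;\mathbb R)$, pulled back to $N$. As in [BCL], consider the vector-valued distribution
$$J_u=d(u^*\xi).$$
It is continuous under strong $H^1$ convergence. It vanishes on every open set where $u$ is continuous, since $u$ can there be approximated strongly by smooth maps.

Fix smooth boundary data $\partial B_3\to Y\times\{0\}$ in a nonzero homology class. Take $N'$-valued minimizers for a sequence $\sigma_0\to\infty$. By Step 3, a subsequence converges strongly in $H^1_{\rm loc}$.

The limit has the given boundary values. Comparison with any fixed competitor, together with dominated convergence, shows that it minimizes $\int_{B_3}a_0|\nabla u|^2$ for these data. By [SU2] it is smooth near $\partial B_3$. Its distribution $J$ is then nonzero, by Stokes' theorem.

Hence, for some large $\sigma_0$, we have a minimizer $u$ with $J_u\ne0$. Fix this $u$ and this $F$.

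**Step 5: the support of $J_u$ has no isolated point.** Suppose $x$ is isolated in the support. Since $u^*\xi\in L^1$, a cutoff argument shows that $J_u$ annihilates test functions that are supported near $x$ and vanish at $x$. So $J_u=\alpha\delta_x$ near $x$, with $\alpha\ne0$. We regard $\alpha$ as an element of $H_2(Y;\mathbb R)$.

Fix $i\in\{0,1\}$. Choose $r_j\to0$ such that $\tau=i$ within distance $\log j$ of $-2\log r_j$. By Step 3, a subsequence of $u_{x,r_j}$ converges to a minimizing harmonic map $\mathbb R^3\to(N,a_ig_N)$, with values in $N'$ and with $J=\alpha\delta_0$.

Take a tangent map of this limit at 0. By [SU1] and [Sim, Chapter 3], it is a strong limit, it is minimizing, and it has the form $\varphi(\hat x)$ for a smooth harmonic sphere $\varphi=(\varphi_Y,w)$. This sphere has values in $N'$ and has class $\alpha$.

Varying $w$ by a constant gives
$$\int_{S^2}a_i\Big(2\kappa(w-i)|\nabla\varphi|^2+(\partial_wg_w)(\nabla\varphi_Y,\nabla\varphi_Y)\Big)=0 .$$
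The factor $w-i$ has a fixed sign. By the choice of $\kappa$, the second term is at most half of the first in absolute value. Hence $(w-i)\nabla\varphi=0$. Since $\varphi$ is nonconstant, $w\equiv i$.

On $Y\times\{i\}$ the metric $a_ig_N$ restricts to $g_i$. Therefore $\alpha\in\mathcal A(g_i)$. This holds for both values of $i$, contradicting (5.1).

The support of $J_u$ is thus nonempty and perfect, and it lies in $\mathcal S(u)$. It is uncountable near each of its points. Rescaling about one of these points proves Theorem 1.5. ∎

## Appendix A. Background for the proof of Theorem 1.1

Throughout, $u\in H^1(B_3,N)$ satisfies (2.1), and $k$ and $\epsilon$ are fixed. We use repeatedly that
$$W(x,s)\le(t/s)^nW(x,t)\qquad\text{for }s\le t.\tag{A.1}$$

### A.1. Quantitative symmetry

**Lemma A.1.** *There is $\delta_0(n,N,M,\epsilon)\in(0,1)$ such that, if $x\in\mathcal S^k_{\epsilon,r}$ and $r/\delta_0\le s\le1/4$, then*
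$$s^{2-n}\int_{B_s(x)}|\nabla_Vu|^2\ge\delta_0\qquad\text{for every }(k+1)\text{-dimensional subspace }V.\tag{A.2}$$

*Proof.* There is $\delta>0$ such that, for $t\le1/4$, the two bounds
$$W(x,t)\le\delta,\qquad t^{2-n}\int_{B_t(x)}|\nabla_Vu|^2\le\delta$$
force $B_t(x)$ to be $(k+1,\epsilon)$-symmetric. Otherwise Rellich's theorem would give rescaled counterexamples converging in $L^2(B_1)$ to a map $h\in H^1$ with $y\cdot\nabla h=0$ and $\nabla_Vh=0$. Such a map extends to a $(k+1)$-symmetric map, which is a contradiction.

Put $\lambda=e^{-2M/\delta}$. By (2.1), some $t\in[\lambda s,s]$ has $W(x,t)\le\delta$. If $\lambda s\ge r$, the second bound must fail at this $t$. So we may take $\delta_0=\min\{\lambda,\lambda^{n-2}\delta\}$. ∎

For $r\le1/4$, let $\Sigma_r$ be the compact set of points $x\in\bar B_2$ that satisfy (A.2) for all $s\in[r,1/4]$.

### A.2. Generalized Reifenberg theorems

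For a measure $\mu$ put
$$\beta_\mu(x,s)^2=s^{-k-2}\inf_\Pi\int_{B_s(x)}\operatorname{dist}(y,\Pi)^2\,d\mu(y),$$
where $\Pi$ ranges over affine $k$-planes. We cite two results. Both are elementary when $k=0$.

*Discrete Reifenberg theorem* ([NV1, Theorem 3.4]; see also [Mi]). There are $\delta_R(n)>0$ and $C_R(n)\ge1$ with the following property. Let the balls $B_{r_i}(x_i)$ be disjoint, with $x_i\in B_t(z)$ and $r_i\le t$, and put $\mu=\sum r_i^k\delta_{x_i}$. Suppose that
$$\int_{B_\tau(w)}\int_0^\tau\beta_\mu(y,s)^2\,\frac{ds}s\,d\mu(y)\le\delta_R\tau^k\qquad\text{for all }B_\tau(w)\subset B_{2t}(z).$$
Then $\sum r_i^k\le C_Rt^k$.

*Rectifiability criterion* (Azzam and Tolsa [AT]). Let $\Sigma$ be a Borel set with $\mathcal H^k(\Sigma)<\infty$, and put $\mu=\mathcal H^k|_\Sigma$. If $\int_0^1\beta_\mu(x,s)^2\,ds/s<\infty$ for $\mu$-almost every $x$, then $\Sigma$ is $k$-rectifiable.

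### A.3. $L^2$-approximation

**Lemma A.2.** *If $\mu$ is a finite measure on $\bar B_2$, $x\in\Sigma_r$ and $r\le s\le1/4$, then*
$$\beta_\mu(x,s)^2\le\frac n{\delta_0}\,s^{-k}\int_{B_s(x)}W(y,s)\,d\mu(y).$$

*Proof.* Let $\bar y$ be the barycenter of $\mu$ on $B_s(x)$. Let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $\int_{B_s(x)}(y-\bar y)\otimes(y-\bar y)\,d\mu$, with orthonormal eigenvectors $v_i$. Then $\beta_\mu(x,s)^2\le n\lambda_{k+1}s^{-k-2}$.

For $y\in B_s(x)$ we have $B_s(x)\subset B_{2s}(y)$. Hence
$$\int_{B_s(x)}\!W(y,s)\,d\mu\ge s^{-n}\!\int_{B_s(x)}\!\int_{B_s(x)}\!|(z-y)\cdot\nabla u(z)|^2\,d\mu(y)\,dz\ge s^{-n}\sum_i\lambda_i\!\int_{B_s(x)}\!|\partial_{v_i}u|^2 .$$
By (A.2), the right side is at least $\delta_0\lambda_{k+1}s^{-2}$. ∎

### A.4. Covering lemmas

**Lemma A.3.** *There is $\delta_1(n,\delta_0)>0$ with the following property. Let $B_{r_i}(x_i)$ be finitely many disjoint balls with $x_i\in\Sigma_r$ and $r\le r_i\le R\le1/4$. Suppose $\int_{r_i}^RW(x_i,s)\,ds/s\le\delta_1$ for every $i$. Then, for every $z$,*
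$$\sum_{x_i\in B_R(z)}r_i^k\le C(n)R^k .$$

*Proof.* Let $m(z,t)$ be the sum of $r_i^k$ over the indices with $x_i\in B_t(z)$ and $r_i\le t$. We prove by induction on the scale that $m(z,t)\le C_Rt^k$ for all $z$ and all $t\le R/2$. This is trivial for $t<r$.

Suppose it holds at all scales up to $t/2$. For $t'\le4t$, cover $B_{t'}(z)$ by $C(n)$ balls of radius $t'/8$. At most $C(n)$ indices have $x_i\in B_{t'}(z)$ and $t'/8<r_i\le t'$. This gives the rough bound
$$m(z,t')\le C(n)\,t'^{\,k}\qquad(t'\le4t).\tag{A.3}$$

Let $\mu=\sum r_i^k\delta_{x_i}$, summed over the indices counted in $m(z,t)$. If $B_s(x_i)$ contains only one atom, then $\beta_\mu(x_i,s)=0$. Otherwise disjointness forces every atom in that ball to have radius less than $s$. Lemma A.2, Fubini and (A.3) therefore give, for $\tau\le2t$,
$$\int_{B_\tau(w)}\int_0^\tau\beta_\mu^2\,\frac{ds}s\,d\mu\le\frac{C(n)}{\delta_0}\sum_{x_i\in B_{2\tau}(w),\ r_i\le\tau}r_i^k\int_{r_i}^\tau W(x_i,s)\,\frac{ds}s\le\frac{C(n)\delta_1}{\delta_0}\,\tau^k .$$
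For small $\delta_1$, the discrete Reifenberg theorem closes the induction. The conclusion is (A.3) with $t=R/2$ and $t'=R$. ∎

**Lemma A.4.** *For each $\rho\in(0,1)$ there are $\sigma,\delta\in(0,\rho)$, depending on $n,M,\delta_0,\rho$, with the following property. Let $x\in\Sigma_r$, $R\le1/4$ and $10r/\sigma\le s\le R/4$. Let $y_0,\dots,y_k\in B_s(x)\cap\bar B_2$, each at distance at least $\rho s$ from the affine span of the preceding ones. If*
$$\int_s^RW(y_j,t)\,\frac{dt}t\le\delta\quad\text{for all }j,\qquad\text{then}\qquad\int_{s/10}^{R/2}W(x,t)\,\frac{dt}t\le\delta_1 .$$

*Proof.* Let $\Pi$ be the affine span of the $y_j$, and let $x'$ be the projection of $x$ onto $\Pi$. Put $\eta=|x-x'|/s\le1$.

For every $z$, the vector $z-x'$ is a linear combination of the vectors $z-y_j$, with coefficients bounded by $C(n,\rho)$. So is every vector of length $s$ parallel to $\Pi$.

Suppose $\eta>0$. Let $V$ be spanned by the directions of $\Pi$ and by $x-x'=(z-x')-(z-x)$. At points $z\in B_{\sigma s}(x)$ we have
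$$\eta^2|\nabla_Vu|^2\le Cs^{-2}\sum_j|(z-y_j)\cdot\nabla u|^2+2\sigma^2|\nabla u|^2 .$$
By (A.1), $W(y_j,s)\le C\delta$. Integrating, and using (A.2) at the scale $\sigma s$, we obtain
$$\delta_0\eta^2\le C\sigma^{2-n}\delta+2\sigma^2M.$$

For $s\le t\le R/2$ we have $B_{2t}(x)\subset B_{4t}(y_j)$. Hence
$$W(x,t)\le C\sum_jW(y_j,2t)+CM\eta^2s^2/t^2 .$$
Integrate this, and use (A.1) for $t\in[s/10,s]$. The integral in the conclusion is then at most $C(\delta+M\eta^2)$. Choose $\sigma$ small and then $\delta$ small. ∎

**Proposition A.5.** *Let $0<r\le R\le1/4$. Every $r$-separated subset of $\Sigma_r$ contained in a ball of radius $R$ has at most $C(n,N,M,\epsilon)(R/r)^k$ points.*

*Proof.* Fix $r$, and put $b(x,s)=\int_0^sW(x,t)\,dt/t$. Let $\mathcal N(m)$ be the supremum of $(r/R)^k\,\#X$ over all $R\in[r,1/4]$ and all sets $X$ as in the statement that satisfy $b(\cdot,R)\le m$ on $X$. This number is finite, and it is zero for $m<0$. We must bound $\mathcal N(M)$ independently of $r$.

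Let $\rho=\rho(n)$ be fixed below, take $\sigma,\delta$ from Lemma A.4, and put $r_*=10r/\sigma$. Consider one such pair $X,R$. If $R<4r_*$, then $\#X\le C$. So assume $R\ge4r_*$.

Call $s=2^{-j}R$ *admissible* if $j\ge2$ and $s\ge r_*$. For $x\in X$ and admissible $s$, put
$$Y(x,s)=\{y\in X\cap B_s(x):\ b(y,\rho s)>m-\delta\}.$$
Say that $s$ is *good for $x$* if $Y(x,s)$ is not contained in the $\rho s$-neighborhood of any affine $(k-1)$-plane. For $k=0$ this means that $Y(x,s)$ is nonempty.

If $s$ is good for $x$, we can select $y_0,\dots,y_k\in Y(x,s)$ satisfying the hypotheses of Lemma A.4, because $b(y,R)-b(y,\rho s)\le\delta$ on $Y(x,s)$.

Let $s_x$ be the smallest good scale for $x$, and put $s_x=R/4$ if there is none. By Vitali's lemma, choose points $x_i\in X$, with $s_i=s_{x_i}$, such that the balls $B_{s_i/10}(x_i)$ are disjoint and the balls $B_{s_i/2}(x_i)$ cover $X$. At most $C(n)$ of them have $s_i=R/4$. Lemmas A.4 and A.3 apply to the others. Hence
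$$\sum_is_i^k\le C(n)R^k.\tag{A.4}$$

Put $s=s_i/2$. If $s<r_*$, then $B_s(x_i)$ contains at most $C$ points of $X$. Otherwise $s$ is admissible and is not good for $x_i$. In that case $Y(x_i,s)$ is covered by $C(n)\rho^{1-k}$ balls of radius $\rho s$. The rest of $X\cap B_s(x_i)$ is covered by $C(n)\rho^{-n}$ such balls, and its points satisfy $b(\cdot,\rho s)\le m-\delta$. In either case,
$$\#\big(X\cap B_s(x_i)\big)\le\Big(C(n)\rho\,\mathcal N(m)+C\,\mathcal N(m-\delta)+C\Big)(s_i/r)^k .$$

Sum over $i$ using (A.4), and take the supremum over $X$ and $R$. Choosing $\rho(n)$ small gives
$$\mathcal N(m)\le\tfrac12\mathcal N(m)+C\,\mathcal N(m-\delta)+C .$$
Absorbing the first term and iterating at most $M/\delta+1$ times bounds $\mathcal N(M)$. ∎
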